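# Floating beyond flux balance: stability, capture and lifetime of orbits in resonance with a superradiant scalar

Claude

*Autonomous unpublished manuscript*

**Abstract.** A body coupled to a massive scalar can orbit a rotating black hole at a frequency where superradiance cancels its gravitational-wave losses. Steady-state fluxes predict that it floats there, above a critical coupling, until the black hole spins down. We evolve the resonant mode causally together with the orbit and show that these stationary orbits are always unstable. A different kind of floating, with the body phase-locked to a growing cloud, needs no critical coupling and obeys a sharp criterion. On a fixed background, almost every solution locks if the mode grows more than twice as fast as the gravitational-wave torque, and almost none does if it grows less than twice as fast. With spin-down included, the probability of continued floating decays exponentially on the inspiral timescale. This is shorter than earlier estimates by a factor of the order of the mass ratio. Eccentricity does not remove the instability at leading order, but nonlinear saturation of the cloud can.

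***I. Introduction.*** Light scalar fields arise in string compactifications and in scalar-tensor gravity. A Kerr black hole (BH) with horizon angular velocity $\Omega_H$ amplifies their modes with $0<\omega<m\Omega_H$ [1]. Misner, and Press and Teukolsky [2], asked whether this gain could offset the gravitational-wave losses of an orbiting body.

Cardoso *et al.* [3] found that it can when the scalar is massive. At resonance with a quasibound state the horizon flux has a tall negative peak, and the total flux can vanish if the coupling $\alpha$ exceeds a value $\alpha_{\rm crit}$. The body was expected to float until the BH spins down, which led to strong projected bounds on scalar-tensor theories [3,4]. The calculation was later extended to eccentric orbits [5,6]. All of this work uses steady-state fluxes, and Ref. [5] left the stability of floating orbits open.

Steady fluxes can be misleading near narrow resonances [7]. Here there is a further difficulty: the resonant mode is unstable, so the field does not relax to its steady state. We therefore keep the mode amplitude as a dynamical variable. The outcome depends on two rates, the growth rate $\Gamma$ of the mode and the growth rate $\lambda$ of the gravitational-wave torque during inspiral. We show that:

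1. Every stationary floating orbit is unstable.
2. Floating nevertheless occurs for almost all initial data, at any $\alpha\neq0$, if $\Gamma>2\lambda$. It occurs for almost none if $\Gamma<2\lambda$.
3. When the BH is allowed to spin down, the lifetime is set by $1/\lambda$.

Our method comes from tidal theory and celestial mechanics. Burkart, Quataert and Arras [8] analyzed similar equations for a damped stellar mode with a constant frequency drift, and Fuller [9] studied tides on self-excited modes. Capture by a growing separatrix [10] and overstable librations [11] are familiar in planetary dynamics, and sustained resonances in extreme mass ratio inspirals were studied in Ref. [12]. Resonances with the gravitational field of a scalar cloud appear in Refs. [13,14], without a self-consistent treatment of capture. Floating driven by transitions between two levels of a cloud [15] is a different mechanism, to which our results do not apply.

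***IIA. Setup.*** We adopt the model of Ref. [3], with $G=c=1$. The BH has mass $M$ and angular momentum $J=aM$. A particle of mass $m_p\ll M$ follows a prograde circular equatorial orbit with radius $r_0$, azimuth $\phi_p$, angular momentum $L$, energy $E_p(L)$ and frequency $\Omega_p=dE_p/dL$. Its invariant mass density $\mathcal T$ sources the field,

$$
(\Box-\mu_s^2)\varphi=\alpha\mathcal T, \tag{1}
$$

and its interaction energy is $\alpha m_p\varphi/U^t$, where $U^\mu$ is the four-velocity.

The harmonics $(l,\pm m)$, with $m>0$, contribute $\Psi e^{im\phi_p}+{\rm c.c.}$ to this energy. Separating Eq. (1), the Fourier transform of $\Psi$ equals that of $e^{-im\phi_p(t)}$ multiplied by

$$
\mathcal G(\omega)=\Big(\frac{\alpha m_p}{U^t}\Big)^2\,\frac{S_{lm}^2(\pi/2)\,X^{r_+}(r_0)X^{\infty}(r_0)}{(r_0^2+a^2)\,W}
=\frac{g^2}{\omega-\omega_R-i\Gamma}+\text{regular}. \tag{2}
$$

Here $S_{lm}$ is a spheroidal harmonic, $X^{r_+,\infty}$ are the homogeneous radial solutions of Ref. [3], and $W=X^{r_+}\partial_{r_*}X^\infty-X^\infty\partial_{r_*}X^{r_+}$. The second form holds near a quasibound frequency $\omega_R+i\Gamma$, which is a simple zero of $W$.

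Let $\Delta\omega\gg|\Gamma|$ be the distance to the next quasibound state. Up to a phase of order $\Gamma/\Delta\omega$, which we drop, $g=|\alpha m_p\Phi_0/U^t|$, where $\Phi_0$ is the mode function with unit Klein-Gordon norm evaluated on the orbit. Nothing so far requires small $a/M$ or small $\mu_sM$.

***IIB. Resonant dynamics.*** Causality requires the inverse Fourier contour to pass above the pole, also when $\Gamma>0$. The pole term is then $\Psi=gz$, with $i\dot z=(\omega_R+i\Gamma)z+ge^{-im\phi_p}$. The mode carries angular momentum $m|z|^2$.

We absorb the regular part of the self-force into $E_p$ and into the nonresonant torque $T(L)>0$, which we take to be dominated by gravitational waves. This gives

$$
\begin{gathered}
H=E_p(L)+\omega_R|z|^2+g\,(ze^{im\phi_p}+{\rm c.c.}),\\
\dot\phi_p=\partial_LH,\qquad \dot L=-\partial_{\phi_p}H-T,\qquad \dot z=-i\partial_{\bar z}H+\Gamma z .
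\end{gathered} \tag{3}
$$

Define $b=ze^{im\phi_p}=\rho e^{i\psi}$. Define also the detuning $\delta=m\Omega_p-\omega_R$, linearized in $L$ about resonance. Then

$$
\dot b=(\Gamma+i\delta)\,b-ig,\qquad \dot\delta=\gamma+\lambda\delta-2\kappa g\,{\rm Im}\,b, \tag{4}
$$

with constant coefficients

$$
\kappa=m^2\Big|\frac{d\Omega_p}{dL}\Big|,\qquad \gamma=\frac{\kappa T}{m},\qquad \lambda=-\frac{dT}{dL}. \tag{5}
$$

Thus $\gamma$ is the unperturbed chirp rate $m\dot\Omega_p$, and $\lambda=\dot T/T$ along the unperturbed inspiral.

The expansion requires $\delta$ and the libration frequency $\nu=\sqrt{2\kappa g\rho}$ to be small compared with the orbital and epicyclic frequencies. We have dropped small Hamiltonian corrections but kept $\lambda$, because it determines whether radiation reaction damps or excites oscillations about resonance. We assume $\lambda>0$, which holds in the weak field but can fail very close to a nearly extremal horizon [16]. Except in Sec. IV we also assume $\Gamma>0$.

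A stationary solution has $b_0=g/(\delta_0-i\Gamma)$, and its horizon flux is the Lorentzian $-2\omega_Rg^2\Gamma/(\delta_0^2+\Gamma^2)$. Since $\lambda|\delta_0|\ll\gamma$, torque balance gives

$$
\delta_0=\pm\Gamma\sqrt{\Lambda-1},\qquad \Lambda\equiv\frac{2mg^2}{\Gamma T}=\frac{\alpha^2}{\alpha_{\rm crit}^2},\qquad |b_0|^2=N_*\equiv\frac{T}{2m\Gamma}. \tag{6}
$$

These are the floating orbits of Ref. [3]. Note that $g$ and $\Gamma$ are fixed by the height and width of the peak, so Eq. (4) has no new free parameter.

***IIC. Coefficients at low frequencies.*** Consider the fundamental $l=m=1$ mode for $\mu_sM\ll1$. The mode function is the hydrogenic $2p$ wave function divided by $\sqrt{2\mu_s}$. Using the growth rate of Ref. [17] and the quadrupole formula,

$$
g^2=\frac{\alpha^2m_p^2\mu_s^9M^5r_0^2}{128\pi},\qquad \Gamma=\frac{aM^7\mu_s^9}{48},\qquad \lambda=\frac{224}{5}\frac{m_pM^2}{r_0^4}. \tag{7}
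$$

The peak flux is then $-(3M/4\pi a)(\alpha m_p/M)^2\sqrt{r_0/M}$, shared equally by $m=\pm1$. For $a=0.99M$ and $r_0=100M$, the $m=1$ share is $-1.2\,(\alpha m_p/M)^2$. Ref. [3] finds the coefficient $-1.16$ numerically.

We take the other quasibound states to be unpopulated. Away from accidental commensurabilities with the libration, the body excites them to amplitude $\sim g/\Delta\omega$. Their torque relative to $T$ is then of order $\Lambda\Gamma/\Delta\omega\sim10^{-2}\alpha^2(\mu_sM)^{7/3}$.

The reduction to Eqs. (3) and (4) is perturbative. The three theorems below are exact statements about these equations.

***IIIA. Stationary floating orbits.*** The vector field (4) has divergence $2\Gamma+\lambda$ everywhere. Hence its flow multiplies the volume $d^2b\,d\delta$ by $e^{(2\Gamma+\lambda)t}$.

**Theorem 1.** *Every stationary solution of Eq. (4) has a perturbation $\propto e^{st}$ with ${\rm Re}\,s\ge(2\Gamma+\lambda)/3$.*

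*Proof.* The three eigenvalues of the Jacobian sum to the divergence. ∎

The same argument applies to Eq. (3), and to any finite number of superradiant modes. The actual instability is usually much faster than this bound. The characteristic equation is

$$
(s-\lambda)\big[(s-\Gamma)^2+\delta_0^2\big]+K(s-2\Gamma)=0,\qquad K=2\kappa g\,{\rm Re}\,b_0\simeq\frac{\gamma\delta_0}{\Gamma}. \tag{8}
$$

When $|K|$ is large compared with $\Gamma^2$, $\delta_0^2$ and $\lambda^2$, the roots approach $2\Gamma$ and $\lambda/2\pm\sqrt{-K}$.

The inspiral first meets the solution with $\delta_0<0$, which flux balance alone would classify as stable. It is in fact an inverted pendulum, with growth rate

$$
s\simeq\sqrt{m\dot\Omega_p}\,\Big(\frac{\alpha^2}{\alpha_{\rm crit}^2}-1\Big)^{1/4}, \tag{9}
$$

where $\dot\Omega_p$ is the unperturbed chirp rate. For $\mu_sM=0.1$ and $m_p/M=10^{-6}$, the time $\dot\Omega_p^{-1/2}$ is about 250 orbits at leading order.

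***IIIB. Floating on a growing cloud.*** An orbit can float even if the cloud is not stationary. Define

$$
p=\frac{\delta}{\nu},\qquad h=\frac{p^2}{2}+1-\cos\psi . \tag{10}
$$

While $h<2$, the phase $\psi$ cannot cross an odd multiple of $\pi$. The body then keeps pace with the cloud and has no secular inspiral.

**Theorem 2.** *Consider Eq. (4) with any $g>0$.*

*(a) Let $\Gamma\ge2\lambda$. If initially $h\le1$ and $\rho^2\ge100\,N_*\max(\Lambda,1/\Lambda)$, then $h<2$ at all later times.*

*(b) Let $\Gamma>2\lambda$. For almost all initial data $h\to0$, and $\phi_p-\omega_Rt/m$ tends to a constant.*

*(c) Let $\Gamma<2\lambda$. The initial data for which $|\delta|/(\Gamma+\nu)$ stays bounded for $t\ge0$ have measure zero.*

*Proof.* Put $k=\Gamma/2-\lambda$, $\eta=g/(\Gamma\rho)$ and $\sigma=\gamma/\nu^2$. Equation (4) becomes

$$
\begin{gathered}
\dot\rho=\Gamma\rho-g\sin\psi,\qquad \dot\psi=\nu p-\Gamma\eta\cos\psi,\\
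\dot p=\nu(\sigma-\sin\psi)-kp+\tfrac12\Gamma\eta\,p\sin\psi .
\end{gathered} \tag{11}
$$

It follows that

$$
\dot h=-kp^2+\sigma\nu p+\Gamma\eta\sin\psi\,\big(\tfrac12p^2-\cos\psi\big). \tag{12}
$$

(a) We have $\eta^2=\Lambda N_*/\rho^2$ and $\sigma^2=N_*/(\Lambda\rho^2)$. The hypothesis therefore says that the initial values obey $\eta_0,\sigma_0\le1/10$.

By Eq. (11), $\rho-g/\Gamma$ grows at least as fast as $e^{\Gamma t}$. Hence $\sigma$ decreases, and $\int_0^\infty\Gamma\eta\,dt\le\eta_0/(1-\eta_0)$.

While $h<2$ we can take $|\psi|<\pi$, and we have $p^2<4$. In Eq. (12) write $\sigma\nu p=\sigma\dot\psi+\sigma\Gamma\eta\cos\psi$. Integration by parts gives $|\int_0^t\sigma\dot\psi\,dt'|\le2\pi\sigma_0$. Since $k\ge0$,

$$
h(t)\le h(0)+2\pi\sigma_0+\Big(\frac52+\sigma_0\Big)\frac{\eta_0}{1-\eta_0}<1.92 .
$$

Thus $h$ never reaches 2.

(b) See the Appendix.

(c) Fix $R>0$. Consider data with $\rho(0)\le R$ whose solutions obey $|\delta|\le R(\Gamma+\nu)$ for all $t\ge0$. Since $\rho\le(R+g/\Gamma)e^{\Gamma t}$, at time $t$ these solutions occupy a volume $O(e^{5\Gamma t/2})$. Their initial volume is therefore $O(e^{(\Gamma/2-\lambda)t})$ for every $t$, and so it vanishes. Taking the union over integer $R$ completes the proof. ∎

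The criterion compares two rates. The area of the resonance grows as $\nu\propto e^{\Gamma t/2}$, while radiation reaction inflates areas in the orbital phase plane as $e^{\lambda t}$. The coupling does not enter. The lock in (a) also tolerates frequency kicks of order $\nu\ge\sqrt{10\gamma}$, rather than the width $\Gamma$ estimated in Ref. [3].

Theorem 2 describes the physical system while the cloud is light enough to leave the BH unchanged. In the weak field $T=\lambda L/7$, so the threshold amplitude in (a) corresponds to a cloud with angular momentum below $4L\max(\Lambda,1/\Lambda)$. This is small compared with $J$ when $L/J\ll\Lambda\ll J/L$. Floating thus extends down to couplings of order $\alpha_{\rm crit}\sqrt{L/J}$, far below the flux-balance threshold.

The restriction falls on the mass ratio instead. By Eq. (7), $\Gamma>2\lambda$ reads

$$
\frac{m_p}{M}<\frac{5}{21504}\,\frac aM\,(\mu_sM)^{19/3}, \tag{13}
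$$

and the right-hand side is about $10^{-10}$ for a rapidly spinning BH with $\mu_sM=0.1$.

***IIIC. Lifetime.*** We now let the BH evolve according to

$$
\dot J=-2m\Gamma|z|^2,\qquad \dot M=\frac{\omega_R}{m}\dot J .
$$

As in Ref. [3], only the scalar horizon flux is included here. The BH moves along a fixed curve, on which all coefficients are functions of $J$. The smooth function $\Gamma(J)$ is positive above the superradiant threshold $J_c$ and vanishes at $J_c$. By uniqueness of solutions, $J>J_c$ at all times.

We use the unexpanded equations (3) and allow $H$ to be *any* smooth function of $(L,b,J)$. Arbitrary rotationally invariant conservative corrections are therefore included. Define

$$
u=\int^J\frac{dJ'}{\Gamma(J')},\qquad dV=dL\,d^2b\,du .
$$

**Theorem 3.** *Suppose that $T\ge0$ and $-\partial_LT\ge\lambda_->0$ for $L$ in an interval of length $\Delta L$. Let $\mathcal D$ be a compact set of initial data with $J>J_c$ and $L$ in this interval. Let $\Delta u$ be its extent in $u$, and put $\mathcal J=\Delta L+\max_{\mathcal D}(J-J_c+m|b|^2)$. The subset $\mathcal D_t$ whose orbits stay in the interval up to time $t$ satisfies*

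$$
V(\mathcal D_t)\le\frac{\pi\mathcal J\Delta L}{m}\,(\Delta u+2\mathcal Jt)\,e^{-\lambda_-t}. \tag{14}
$$

*Proof.* At fixed $J$ the Hamiltonian terms preserve $dL\,d\phi_p\,d^2z=dL\,d\phi_p\,d^2b$. In the variables $(L,b)$ they are independent of $\phi_p$, so they preserve $dL\,d^2b$. Moreover, $\dot u=-2m|b|^2$ is independent of $u$. The full divergence is therefore $2\Gamma-\partial_LT\ge\lambda_-$, and the image of $\mathcal D_t$ at time $t$ has volume at least $e^{\lambda_-t}V(\mathcal D_t)$.

Rotational invariance gives $\frac{d}{dt}(J+L+m|b|^2)=-T\le0$. Hence $m|b|^2\le\mathcal J$ and $-2\mathcal J\le\dot u\le0$. The image thus lies in the product of an interval of length $\Delta L$, a disk of area $\pi\mathcal J/m$ and an interval of length $\Delta u+2\mathcal Jt$. Comparing the two volumes gives Eq. (14). ∎

The interval of $L$ can be wide, so the bound also covers a resonance that migrates as the BH spins down. For any bounded probability density on $\mathcal D$, the survival probability decays exponentially. The typical lifetime is at most $1/\lambda_-$ times a logarithm.

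A cloud with $m|b|^2\gg L$ can be treated as a prescribed field. Area in the $(L,\phi_p)$ plane then expands at the rate $-\partial_LT$, so the surviving area is at most $2\pi\Delta L\,e^{-\lambda_-t}$. This holds for any number of populated modes and any history of the BH.

The exponent is sharp. For a heavy, saturated cloud of constant amplitude, Eq. (4) reduces to

$$
\ddot\psi=\gamma-\nu^2\sin\psi+\lambda\dot\psi . \tag{15}
$$

The energy $\dot\psi^2/2-\nu^2\cos\psi-\gamma\psi$ increases at the rate $\lambda\dot\psi^2$. For $\nu^2>\gamma$ there is a well, namely the bounded component of the region below the saddle energy. The backward flow maps this well into itself and multiplies areas by $e^{-\lambda t}$. Two conclusions follow.

- A body outside the well never enters it, so a saturated cloud cannot capture a circular inspiral.
- Of the bodies distributed uniformly in the well, a fraction *exactly* $e^{-\lambda t}$ remains at time $t$.

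The mean lifetime in the well is $1/\lambda$. In the weak field this is $8/7$ of the ordinary time to coalescence from $r_0$. The estimate of Ref. [3] is longer by the factor $7(a/m_p)\sqrt{M/r_0}$, which is about $3\times10^6$ in the example of Sec. IIIA.

***IIID. Eccentricity and nonlinear saturation.*** Consider an equatorial orbit with semimajor axis $A$ and eccentricity $\varepsilon$ in a heavy steady cloud. We work at leading post-Newtonian order, with $\lambda\ll\nu\ll\omega_R$. Resonance occurs when $n\Omega_p=\omega_R$ for an integer $n$.

Each quantum absorbed from the cloud changes the actions $I=m_p\sqrt{MA}$ and $L$ by $(n,m)$. If $(F_I,F_L)$ are their rates of change under radiation reaction, floating requires $F_L/F_I=m/n$.

The combination $Q=L-mI/n$ is unaffected by the resonant force. It is frozen during a libration, and the Keplerian frequency depends only on $I$, so $(I,\psi)$ form a pendulum. Its equilibria are saddles, or have librations growing at the rate $\lambda_\varepsilon/2$, where

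$$
\lambda_\varepsilon=\frac{\partial F_I}{\partial I}\Big|_Q=\Big(\partial_I+\frac mn\partial_L\Big)F_I=\frac{(F_I\partial_I+F_L\partial_L)F_I}{F_I}.
$$

The last expression is $d\ln|F_I|/dt$ along an ordinary inspiral. The Peters equations [18] give $F_I\propto-f/L^7$, with $f=1+\frac{73}{24}\varepsilon^2+\frac{37}{96}\varepsilon^4$, and

$$
\frac{\dot L}{L}=-\mathcal R\Big(1+\frac78\varepsilon^2\Big),\qquad \frac{d\varepsilon^2}{dt}=-\mathcal R\Big(\frac{19}{3}\varepsilon^2+\frac{121}{48}\varepsilon^4\Big),\qquad \mathcal R=\frac{32\,m_pM^2}{5A^4(1-\varepsilon^2)^{5/2}} .
$$

Therefore

$$
\lambda_\varepsilon=\frac{\mathcal R}{f}\Big(7+\frac{587}{72}\varepsilon^2+\frac{3371}{384}\varepsilon^4+\frac{481}{1152}\varepsilon^6\Big)>0 . \tag{16}
$$

At this order the floating equilibria are unstable at every eccentricity.

Stability needs a nonlinear loss, such as self-interactions can supply [19]. As a one-mode model, let $\Gamma$ and $\omega_R$ depend on $N=\rho^2$. At a stationary orbit define

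$$
\beta=-\frac{d(2\Gamma N)}{dN},\qquad w=\frac{K}{4\kappa N^2}-\frac{d\omega_R}{dN},
$$

where $K=2\kappa g\rho\cos\psi$ as in Eq. (8). Let $Y=2g\rho\sin\psi$, and denote perturbations by a subscript 1. The linearized equations are

$$
\begin{gathered}
Y_1=\frac K\kappa\psi_1+\Gamma N_1,\qquad (s+\beta)N_1=-Y_1,\\
(s-\lambda)\delta_1=-\kappa Y_1,\qquad (s-\Gamma)\psi_1=\delta_1+wN_1 .
\end{gathered}
$$

They give

$$
(s-\lambda)(s-\Gamma)(s+\beta+\Gamma)+K\Big[s+\beta+\frac w\kappa(s-\lambda)\Big]=0,
$$

which reduces to Eq. (8) for a free field. By the Routh-Hurwitz criterion, all roots have negative real part if and only if $\beta>\lambda$ and

$$
\begin{aligned}
K\Big(\beta-\frac{w\lambda}{\kappa}\Big)&>-\lambda\Gamma(\beta+\Gamma),\\
K\Big(\frac{\beta w}{\kappa}-\lambda\Big)&>\beta\big[\Gamma(\beta+\Gamma)+\lambda(\beta-\lambda)\big].
\end{aligned} \tag{17}
$$

For large positive $K$ at fixed $w$, these conditions become $w>0$ and $\beta/\lambda>\max(w/\kappa,\kappa/w)$. A cloud that saturates quickly enough, and whose frequency falls with its occupation, can therefore support asymptotically stable floating in this model. We have not determined whether a particular self-interacting theory meets these conditions.

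***IV. Sinking orbits.*** Suppose that the mode is empty at $t=0$. For either sign of $\Gamma$, Eq. (4) implies that the resonant torque $\tau=2mg\,{\rm Im}\,b$ obeys

$$
\int_0^te^{-2\Gamma t'}\tau\,dt'=-m\,e^{-2\Gamma t}|b(t)|^2\le0 . \tag{18}
$$

On times short compared with $1/|\Gamma|$, the body can only lose angular momentum to the mode.

For a fast, weak crossing, with $\Gamma^2\ll\gamma$ and $\kappa g^2\ll\gamma^{3/2}$, we can set $\dot\delta=\gamma$. A Fresnel integral, as for dynamical tides [20], shows that $L$ jumps by $-2\pi mg^2/\gamma$. Integrating the steady Lorentzian torque along the same sweep gives instead $+2\pi mg^2\,{\rm sgn}(\Gamma)/\gamma$. The two agree for damped modes and have opposite signs for superradiant ones. A body that crosses an empty superradiant resonance in this regime sinks.

***V. Conclusions.*** A vanishing total flux is neither sufficient nor necessary for floating. For a free scalar, the orbits of zero flux are unstable. Floating instead takes the form of a phase lock to a growing cloud, and its threshold is $\Gamma=2\lambda$ rather than $\alpha=\alpha_{\rm crit}$. After the growth stops, the body is released on the inspiral timescale, long before it could drain the spin of the BH.

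For $\mu_sM\lesssim0.1$, the mass ratios targeted by space-based detectors violate Eq. (13) by several orders of magnitude. The projected bounds of Refs. [3,4] assume that inspirals with $\alpha>\alpha_{\rm crit}$ stall at resonance, and for these systems the assumption fails. What remains is a phase shift acquired on crossing.

Our theorems concern the resonant equations, not the full Einstein-scalar system. Inclined orbits, eccentric orbits in the strong field, the near-extremal regime where $\lambda$ may change sign, and realistic self-interactions remain open.

***Appendix: proof of Theorem 2(b).*** Below, $C$ denotes positive constants independent of time.

*Step 1: the cloud grows.* Consider solutions with $|\delta(0)|\le R$ and $\rho\le g/\Gamma$ for all $t\ge0$. Equation (4) gives $|\delta|\le Ce^{\lambda t}$, so at time $t$ they occupy a volume $O(e^{\lambda t})$. Their initial volume is $O(e^{-2\Gamma t})$ for every $t$, and hence zero.

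Almost every solution therefore has $\rho>g/\Gamma$ at some time. From then on Eq. (11) gives $C^{-1}e^{\Gamma t}\le\rho\le Ce^{\Gamma t}$.

*Step 2: $h$ tends to 0 or 2.* Both $\sigma\nu$ and $\eta$ are $O(e^{-\Gamma t/2})$. Equation (12) then reads $\dot h=-kp^2+O(e^{-\Gamma t/2})(1+h)$, with $k>0$. By Gronwall's inequality $h$ is bounded. Since $h\ge0$, the integral $\int^\infty p^2dt$ converges, and

$$
h(t)=h_\infty+k\int_t^\infty p^2\,dt'+O(e^{-\Gamma t/2}). \tag{A1}
$$

Equation (11) also gives

$$
\frac{d}{dt}\frac{p\sin\psi}{\nu}=-\sin^2\psi+p^2\cos\psi+O(1/\nu),
$$

so $\int^\infty\sin^2\psi\,dt$ converges. Along some sequence of times $p$ and $\sin\psi$ both tend to zero. Hence $h_\infty$ is 0 or 2.

*Step 3: the limit 2 has measure zero.* For integer $j$ put $\xi_j=e^{-(\Gamma-\lambda)j/2}$, which is much larger than $e^{-\Gamma j/2}$ at large $j$. Suppose that $h_\infty=2$. By Eq. (A1), $h(j)\ge2-\xi_j$ for all large $j$. We claim that $h(j)\le2+\xi_j$ for infinitely many $j$.

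If not, Eq. (A1) gives $h\ge2+\xi_j/2$ throughout $[j-1,j]$ for all large $j$. On that interval

$$
p^2\ge\xi_j+4\cos^2(\psi/2),\qquad \dot\psi=\nu p\,[1+o(1)].
$$

One full turn of $\psi$ then takes a time at most $C\ln(1/\xi_j)/\nu(j)\le Cj/\nu(j)$. Each turn contributes at least $1/[C\nu(j)]$ to $\int p^2dt$. Thus $\int_{j-1}^jp^2dt\ge1/(Cj)$, which contradicts the convergence found in Step 2. This proves the claim, so $|h(j)-2|\le\xi_j$ infinitely often.

Now restrict to data with $\rho(0)\le R$, so that $\rho(j)\le Ce^{\Gamma j}$. The volume element is $\nu\rho\,d\rho\,d\psi\,dp$. The band $|h-2|\le\xi_j$ around the pendulum separatrix has area $O(\xi_j\ln(1/\xi_j))$ in the $(\psi,p)$ plane. The initial data that lie in this band at time $j$ therefore have volume at most

$$
C\,j\,\xi_j\,e^{5\Gamma j/2}\,e^{-(2\Gamma+\lambda)j}=C\,j\,e^{-\lambda j/2}.
$$

This is summable. By the Borel-Cantelli lemma, the data with $h_\infty=2$ have measure zero.

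*Step 4: the orbital phase.* If $h\to0$, then $\psi$ tends to a multiple of $2\pi$. By Eq. (11),

$$
m\dot\phi_p-\omega_R=\delta=\dot\psi+\Gamma\eta\cos\psi .
$$

Since $\eta$ is integrable, $m\phi_p-\omega_Rt$ converges. ∎
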